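\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ddiv}{\operatorname{div}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title[Robust error bounds for monotone reaction terms]{Guaranteed and robust error bounds for finite element approximation of reaction-diffusion problems with an arbitrary monotone reaction term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct fully computable a posteriori error estimators for piecewise linear finite element approximations of $-\Delta u+b(u)\ni f$ in any dimension, where $b$ is an arbitrary maximal monotone graph. The estimators bound the energy error from above with constant one. They are locally efficient, up to oscillation of $f$, with a constant that does not depend on $b$ at all. A single theorem thus covers singularly perturbed problems, the Poisson--Boltzmann equation, time steps for the Stefan and porous medium equations, and problems with constant obstacles. Its core is a proof that the energy error is equivalent to the sum of the energy reductions available on vertex patches, uniformly in $b$. This property is special to linear elements: for quadratic elements we show that no local estimator is both reliable and efficient uniformly in $b$.
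\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$, $d\geq2$, be a bounded Lipschitz polytope and consider the problem
\begin{equation}\label{eq:model}
 -\Delta u+b(u)\ni f\quad\text{in }\Omega;\qquad u=0\quad\text{on }\partial\Omega .
\end{equation}
The reaction law $b=\partial B$ is the subdifferential of a convex function $B$. It may jump, grow at any rate, or have vertical parts. Examples are
\begin{itemize}
\item $B(t)=\kappa^2t^2/2$, the linear singularly perturbed problem;
\item $B(t)=\kappa^2(\cosh t-1)$, the Poisson--Boltzmann equation;
\item large multiples of $t^2+\max\{t,0\}$ and of $|t|^{1+1/m}$, which arise in implicit time steps for the Stefan and porous medium equations;
\item the indicator function of an interval, which gives obstacle problems.
\end{itemize}
The solution $u$ minimizes a convex energy $J$, and $u_h$ denotes the minimizer among continuous piecewise affine functions. We measure the error by $\cE=(2J(u_h)-2J(u))^{1/2}$. This is the energy norm of $u-u_h$ in the linear case, and it always dominates $\norm{\nabla(u-u_h)}$.

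An estimator $\eta^2=\sum_z\eta_z^2$, with one indicator for each vertex $z$, is \emph{guaranteed} if $\cE\leq\eta$. It is \emph{fully computable} if it is obtained from $u_h$ and the data through finite-dimensional problems and integration, with no unknown constants. It is \emph{locally efficient} if $\eta_z$ is at most a constant times the error on the patch around $z$ plus an oscillation of $f$. We call it \emph{robust} if this constant depends neither on the mesh size nor on $B$. In this paper we obtain estimators with all four properties.

For linear $b$ the theory is well developed. Verf\"urth \cite{Ver} found a robust residual estimator. Ainsworth and Babu\v{s}ka \cite{AB} gave a robust guaranteed bound in terms of exact solutions of local problems. Ainsworth and Vejchodsk\'y made it fully computable, first in the plane \cite{AV11} and then in all dimensions, with a piecewise constant coefficient and mixed boundary conditions \cite{AV14}. Smears and Vohral\'{\i}k \cite{SV} treated arbitrary polynomial degree. These analyses rest on the length $\min\{h,\kappa^{-1}\}$. For \eqref{eq:model} there is no such length, since the effective coefficient $b'(u)$ is unknown and can take all values from $0$ to $\infty$ within one element.

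For nonlinear problems, convex duality provides guaranteed bounds \cite{Rep,RV,KNR}. The duality gap is the sum of the primal error and the error of a dual variable, and Gazca-Orozco \cite{GO} has recently localized this relation under a Bregman--Young inequality. It leaves open whether a cheaply computed dual variable is as accurate as $u_h$. Efficiency is known for power-type energies \cite{BK} and for Lipschitz, strongly monotone operators (see \cite{CDG} for a recent result), with constants that depend on the nonlinearity. For nonlinear diffusion, this dependence has been removed by changing the error measure to a dual norm of the residual \cite{EEV} or to an augmented energy \cite{HMRV}. Obstacle problems have a separate theory \cite{Vee,BHS}, in which the closest result is the equivalence of the energy error and a hierarchical estimator, up to oscillation terms \cite{ZVKG}. Finally, Park \cite{Park} proved that two-level Schwarz methods converge independently of the nonlinearity. His bound uses positivity-preserving interpolation \cite{Tai} and contains a factor $1+\log(H/h)$ for $d=2$ and $H/h$ for $d=3$. It therefore degenerates in the limit $h\to0$ which corresponds to error estimation on the coarse mesh. To our knowledge, no earlier estimator for the energy error of \eqref{eq:model} has been shown to be robust.

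Our construction belongs to the hypercircle tradition \cite{PS} and uses local problems on vertex patches \cite{CF,DM,BPS}. We reconstruct the reaction together with the flux, as is done for linear problems in \cite{SV}. The new ingredient is the efficiency analysis. In the linear theory one subtracts a local mean value from the test function, and for general $B$ this step is not available. We show that it can be harmful only if $u_h$ is steep and nearly affine on the patch, and that in this case the equation itself controls the variation of $b$. We give two reconstructions. The first involves only the usual elementwise oscillation of $f$, but it may need a submesh of the patch. The second needs no submesh and only one scalar nonlinear equation per vertex, and it involves a patchwise oscillation of the type introduced in \cite{CV}.

Section~\ref{se:model} fixes the setting. Section~\ref{se:est} contains the two reconstructions and the main result, Theorem~\ref{th:main}. Section~\ref{se:ex} shows by an example that the result fails for quadratic elements and for piecewise affine obstacles, and Section~\ref{se:con} concludes.

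\section{Model Problem and Its Approximate Solution}\label{se:model}

Let $B:\R\to[0,\infty]$ be convex and lower semicontinuous with $B(0)=0$, and let $f\in L^2(\Omega)$. Let $\kappa\geq0$ be any number for which $B(t)-\kappa^2t^2/2$ is convex. The value $\kappa=0$ is always allowed, and then $\min\{h,\kappa^{-1}\}$ means $h$. The solution $u$ is the minimizer over $H^1_0(\Omega)$ of
\[
 J(v)=\int_\Omega\Bigl(\tfrac12|\nabla v|^2+B(v)-fv\Bigr).
\]
It is classical \cite{Bre} that $g_u=f+\Delta u$ belongs to $L^2(\Omega)$ and that $g_u\in b(u)$ almost everywhere.

Let $\cT_h$ be a conforming simplicial partition of $\Omega$, and let $u_h$ minimize $J$ over the continuous piecewise affine functions in $H^1_0(\Omega)$. We fix an integer $q\geq1$ and denote by $\Pi$ the $L^2$-projection onto piecewise polynomials of degree $q$. The notation $a\lesssim a'$ means $a\leq Ca'$, where $C$ depends only on $d$, $q$, and the largest ratio of diameter to inradius in $\cT_h$. Norms $\norm{\cdot}_\omega$ are in $L^2(\omega)$.

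With the convex conjugate $B^*$, put
\[
 \Phi(t,g)=B(t)+B^*(g)-tg\geq0 .
\]
Then $\Phi(t,g)=0$ exactly when $g\in b(t)$. Expanding $J(u_h)-J(u)$ shows that $\cE=\cE_\Omega$, where
\[
 \cE_\omega^2=\norm{\nabla(u-u_h)}_\omega^2+2\int_\omega\Phi(u_h,g_u)
\]
is the error on a subdomain $\omega$. For $B(t)=\kappa^2t^2/2$ the last term equals $\kappa^2\norm{u-u_h}^2_\omega$.

For a vertex $z$, interior or not, let $\theta_z$ be its hat function, $\omega_z$ the open patch of elements containing $z$, and $h_z$ the diameter of $\omega_z$. Let $W_z$ consist of the functions in $H^1(\omega_z)$ that vanish on the facets in $\partial\Omega$ which contain $z$. Thus $W_z=H^1(\omega_z)$ for interior $z$, and $\theta_zv\in H^1_0(\omega_z)$ for all $v\in W_z$. Any two elements of $\omega_z$ are joined by a chain of boundedly many interior facets containing $z$. Hence the Poincar\'e inequality holds on $\omega_z$ with a constant $\lesssim h_z$, and so does the Friedrichs inequality on $W_z$ if $z\in\partial\Omega$.

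The linear part of the residual is
\[
 F(w)=(f,w)-(\nabla u_h,\nabla w)=(f,w)+\sum_\gamma j_\gamma\int_\gamma w,\qquad w\in H^1_0(\Omega).
\]
The sum runs over interior facets. The constant $j_\gamma$ is the jump of the normal derivative of $u_h$, and it is positive if $u_h$ is convex across $\gamma$. We write $\iota_z^2=h_z\sum_{\gamma\ni z}\norm{j_\gamma}_\gamma^2$.

Finally, $B_\eps(t)=\min_s\{B(s)+(t-s)^2/(2\eps)\}$ and $b_\eps=B_\eps'$ are the Moreau--Yosida approximations. Recall that $B_\eps\uparrow B$ as $\eps\downarrow0$, and that $b_\eps$ is nondecreasing and $\eps^{-1}$-Lipschitz with $b_\eps(0)=0$. Moreover, $g=b_\eps(t)$ if and only if $g\in b(t-\eps g)$.

\section{A Posteriori Error Estimator}\label{se:est}

\subsection{General framework}
For $v\in W_z$ define
\begin{align*}
 P_z(v)&=F(\theta_zv)-\int_{\omega_z}\theta_z\bigl(B(u_h+v)-B(u_h)\bigr),\\
 N_z(v)&=2P_z(v)-\tfrac1{d+1}\norm{\nabla v}_{\omega_z}^2 .
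\end{align*}
The functional $P_z$ is concave and $P_z(0)=0$. The analysis compares two local quantities, one of Neumann type and one of Dirichlet type:
\[
 N_z=\sup_{v\in W_z}N_z(v),\qquad
 D_z=2\sup_{w\in H^1_0(\omega_z)}\bigl(J(u_h)-J(u_h+w)\bigr).
\]
A function $g$ on $\omega_z$ is an \emph{admissible reaction} if $\theta_zg\in L^2(\omega_z)$ and, when $z$ is interior,
\begin{equation}\label{eq:adm}
 \int_{\omega_z}\theta_zg=F(\theta_z).
\end{equation}
For such $g$ we put $R^g(v)=F(\theta_zv)-(\theta_zg,v)$ and
\[
 \norm{R^g}_*=\sup_{v\in W_z,\ \norm{\nabla v}\leq1}R^g(v),\qquad
 \eta_z^2(g)=(d+1)\norm{R^g}_*^2+2\int_{\omega_z}\theta_z\Phi(u_h,g).
\]

\begin{lemma}\label{le:upper}
We have $\cE^2\leq\sum_zN_z$ and $D_z\leq\cE_{\omega_z}^2$. Moreover, $N_z\leq\eta_z^2(g)$ for every admissible $g$.
\end{lemma}
\begin{proof}
The hat functions sum to one and each element lies in $d+1$ patches. Hence $\cE^2=\sum_zN_z(u-u_h)$. The inequality $\Phi(u_h+v,g)\geq0$ gives
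\[
 P_z(v)\leq R^g(v)+\int_{\omega_z}\theta_z\Phi(u_h,g),
\]
and Young's inequality yields $N_z\leq\eta_z^2(g)$. For $w\in H^1_0(\omega_z)$ we have $F(w)=(g_u,w)+(\nabla(u-u_h),\nabla w)$, and the same two steps give $D_z\leq\cE^2_{\omega_z}$.
\end{proof}

\subsection{Equilibration of fluxes}
Once $g$ is chosen, bounding $\norm{R^g}_*$ is a standard linear task \cite{DM,BPS}. Let $\cS$ be the triangulation $\cT_z$ of the patch or a conforming refinement of it. Let $\Pi_\cS$ be the $L^2$-projection onto piecewise affine functions on $\cS$, and put $r=\theta_z(f-g)$. Consider the Raviart--Thomas fields $\sigma\in H(\ddiv,\omega_z)$ on $\cS$ with
\[
 \ddiv\sigma=\nabla\theta_z\cdot\nabla u_h-\Pi_\cS r
\]
whose normal component vanishes on the facets of $\partial\omega_z$ that do not contain $z$. We use the space of order one, which has piecewise affine divergence. The compatibility condition for these constraints is \eqref{eq:adm}. Define
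\begin{align*}
 \mu_z(g,\cS)&=\min_\sigma\norm{\sigma-\theta_z\nabla u_h}_{\omega_z}+\pi^{-1}\norm{h_\cS(r-\Pi_\cS r)}_{\omega_z},\\
 \eta_z^2(g,\cS)&=(d+1)\mu_z^2(g,\cS)+2\int_{\omega_z}\theta_z\Phi(u_h,g),
\end{align*}
where $h_\cS$ is the elementwise diameter. Since
\[
 R^g(v)=(\sigma-\theta_z\nabla u_h,\nabla v)+(r-\Pi_\cS r,v),
\]
the Poincar\'e inequality on convex sets \cite{PW,Beb} gives
\begin{equation}\label{eq:comp}
 \eta_z(g)\leq\eta_z(g,\cS).
\end{equation}
We use two more standard facts about this mixed problem \cite{BBF,BPS}. By its convergence, $\mu_z(g,\cS)\to\norm{R^g}_*$ under shape-regular uniform refinement. By its stability,
\begin{equation}\label{eq:stab}
 \mu_z(g,\cT_z)\lesssim\iota_z+h_z\norm{\theta_z(f-g)}_{\omega_z}.
\end{equation}
Indeed, $\sigma-\theta_z\nabla u_h$ is a broken Raviart--Thomas field with divergence $-\Pi_\cS r$ and normal jumps $\pm\theta_zj_\gamma$.

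\subsection{Auxiliary results}
We now fix $z$ and often omit the index. Integrals and norms are over $\omega=\omega_z$. The only consequence of the discrete problem that we use is the following:
\begin{equation}\label{eq:gal}
 \text{if $z$ is interior, then $s=0$ minimizes }s\mapsto J(u_h+s\theta).
\end{equation}
A function $\tilde f\in L^2(\omega)$ is a \emph{substitute} for $f$ if $z\in\partial\Omega$ or $(f-\tilde f,\theta)=0$. Passing to a substitute changes neither \eqref{eq:adm} nor \eqref{eq:gal}. Quantities formed with $\tilde f$ are marked by $[\tilde f]$. Put
\[
 \osc_z(\tilde f)=\min\{h_z,\kappa^{-1}\}\norm{f-\tilde f}_{\omega_z},\qquad
 g^f=\begin{cases}g&\text{if }\kappa h_z\leq1,\\ g+f-\tilde f&\text{if }\kappa h_z>1.\end{cases}
\]

\begin{lemma}\label{le:osc}
Let $\tilde f$ be a substitute and $g$ an admissible reaction. Then $g^f$ is admissible, and
\begin{align*}
 D[\tilde f]&\lesssim D+\osc^2(\tilde f),\\
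 \eta^2(g^f)&\lesssim\eta^2(g)[\tilde f]+\osc^2(\tilde f),\\
 \eta^2(g^f,\cT_z)&\lesssim\iota^2+h^2\norm{\theta(\tilde f-g)}^2+\int\theta\Phi(u_h,g)+\osc^2(\tilde f).
\end{align*}
\end{lemma}
\begin{proof}
By strong convexity,
\[
 J(u_h)-J(u_h+w)\leq2\bigl(J(u_h)-J(u_h+w/2)\bigr)-\tfrac14\bigl(\norm{\nabla w}^2+\kappa^2\norm w^2\bigr).
\]
The last term absorbs $(\tilde f-f,w)$ at the cost of $C\osc^2(\tilde f)$, which proves the first estimate.

If $\kappa h\leq1$, then $\theta(f-g^f)$ differs from $\theta(\tilde f-g)$ by $\theta(f-\tilde f)$, which has mean zero for interior $z$. The remaining estimates follow from the Poincar\'e or Friedrichs inequality and from \eqref{eq:stab}. If $\kappa h>1$, the two functions coincide. In that case we also use
\[
 \Phi(t,g+a)\leq2\Phi(t,g)+a^2/\kappa^2 .
\]
To see this, write $\Phi(t,g+a)=\sup_s\{B(t)-B(s)+(g+a)(s-t)\}$ and insert $B(s)\geq2B(\frac{s+t}2)-B(t)+\frac14\kappa^2(s-t)^2$.
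\end{proof}

Since our constants will not depend on $B$, we may smooth it. Let $J_\eps$ be the energy on $\omega$ with $B_\eps$ in place of $B$. Put $u^\eps=u_h+s_\eps\theta$, where $s_\eps=0$ if $z\in\partial\Omega$, and $s_\eps$ minimizes $J_\eps(u_h+s\theta)$ otherwise. The pair $(B_\eps,u^\eps)$ again satisfies \eqref{eq:gal}. We mark its local quantities by $\eps$.

\begin{lemma}\label{le:reg}
As $\eps\to0$ we have $s_\eps\to0$, $\limsup D^\eps\leq D$, and $N\leq\liminf N^\eps$. If $z$ is interior, then $\bar g=F(\theta)/\int\theta$ belongs to $b(t_0)$ for some $t_0\in\R$.
\end{lemma}
\begin{proof}
Here $J$ is also restricted to $\omega$. Let $w_\eps\to w$ weakly in $H^1(\omega)$. Since $B_\eps\uparrow B$, we have
\begin{equation}\label{eq:liminf}
 \liminf\int\theta B_\eps(w_\eps)\geq\int\theta B(w),\qquad\liminf J_\eps(w_\eps)\geq J(w).
\end{equation}
Also $J_\eps(u^\eps)\leq J_\eps(u_h)\leq J(u_h)$. So $s_\eps$ is bounded and each limit point $s$ satisfies $J(u_h+s\theta)\leq J(u_h)$, which forces $s=0$. Applying \eqref{eq:liminf} to the minimizers of $J_\eps$ on $u_h+H^1_0(\omega)$, which are bounded, gives the claim on $D$. Next, \eqref{eq:liminf} and $B_\eps\leq B$ give $N(v)\leq\liminf N^\eps(v-s_\eps\theta)$ for every $v\in W_z$.

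For interior $z$ we have $F^\eps(\theta)=\int\theta b_\eps(u^\eps)=b_\eps(t_\eps)\int\theta$ for some value $t_\eps$ of $u^\eps$. Thus $b_\eps(t_\eps)\to\bar g$, and $t_\eps\to t_0$ along a subsequence. Passing to the limit in $B_\eps(s)\geq B_\eps(t_\eps)+b_\eps(t_\eps)(s-t_\eps)$ gives $\bar g\in b(t_0)$.
\end{proof}

We say that the patch is \emph{normalized} if \eqref{eq:gal} holds, $b$ is a Lipschitz function, $f$ is a piecewise polynomial of degree at most $q$, $h=1$, and $D\leq1$. The last two conditions are obtained by scaling. Indeed, replacing $u_h$, $f$, $B$ by
\[
 m^{-1}u_h(z+h\,\cdot),\qquad h^2m^{-1}f(z+h\,\cdot),\qquad h^2m^{-2}B(m\,\cdot)
\]
multiplies all local energies by $h^{2-d}m^{-2}$.

For the rest of this subsection the patch is normalized. Let $U$ minimize the energy over $u_h+H^1_0(\omega)$, and put
\[
 \tau=\nabla(U-u_h),\qquad p=b(U),\qquad G(t)=B(t)-B(U)-p\,(t-U)\geq0 .
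\]
Here $G$ also depends on $x$. The Euler--Lagrange equation for $U$ and the definition of $D$ give
\begin{gather}
 F(w)=(p,w)+(\tau,\nabla w)\quad\text{for }w\in H^1_0(\omega),\label{eq:EL}\\
 \norm\tau^2+2\int G(u_h)=D\leq1,\label{eq:D}\\
 P(v)=(\tau,\nabla(\theta v))+\int\theta\bigl(G(u_h)-G(u_h+v)\bigr).\label{eq:P}
\end{gather}
Since $G$ is convex and nonnegative,
\begin{equation}\label{eq:G}
 G(t)\geq(b(s)-p)(t-s)\qquad\text{for all }s,t\in\R .
\end{equation}
Throughout, $L=\norm{\nabla u_h}_{L^\infty(\omega)}$. Any two values of $u_h$ on $\omega$ differ by at most $2L$.

Consider the functionals
\[
 H(w)=\sum_{K\subset\overline\omega}(a_K,w)_K+\sum_{\gamma\ni z}a_\gamma\int_\gamma w
\]
with polynomials $a_K$ of degree at most $q$ and constants $a_\gamma$ on interior facets. Let $|H|$ be the largest of the numbers $\norm{a_K}_{L^\infty(K)}$ and $|a_\gamma|$. For $b_0\in\R$, the functional $w\mapsto F(w)-(b_0,w)$ is of this type, and we denote it by $F-b_0$. The trace inequality gives $|H(w)|\lesssim|H|\norm w_{H^1}$.

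For interior $z$, let $c_*=1/(2d+2)$. Let $\cG$ be the set of points of $\omega$ at which $\theta\geq c_*$ and at most one barycentric coordinate is smaller than $c_*$. Within each element, $\cG$ is star-shaped about the barycentre. It also contains a neighbourhood of the barycentre of each facet $\gamma\ni z$. Hence $\cG$ is connected. There is $c_0\gtrsim1$ such that each $H$ admits a function $\psi$ with
\begin{equation}\label{eq:psi}
 \operatorname{supp}\psi\subset\cG,\qquad|\psi|,|\nabla\psi|\leq\tfrac12,\qquad H(\theta\psi)\geq c_0|H| .
\end{equation}
If some $a_K$ is comparable to $|H|$, take a multiple of $a_K$ times a bubble in the middle of $K$. Otherwise take a bump at the barycentre of the facet with the largest $|a_\gamma|$.

Finally, let $\rho(x)=\operatorname{dist}(x,\partial\omega)$. We fix a Whitney covering of $\omega$ by balls $\cO_i$ with centres $x_i$ and radii $r_i=\rho(x_i)/20$, such that the concentric balls $\cO_i^*$ of radii $10r_i$ have bounded overlap. Write $T_i=\norm\tau_{\cO_i^*}$ and $G_i=\int_{\cO_i^*}G(u_h)$. By \eqref{eq:D},
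\begin{equation}\label{eq:sum}
 \sum_i\bigl(r_i^d+T_i^2+G_i\bigr)\lesssim1 .
\end{equation}

The next lemma is the basic tool. It shows that where $u_h$ is steep and nearly affine, the equation bounds $b$ itself.

\begin{lemma}\label{le:steep}
There is a constant $C_1\lesssim1$, $C_1\geq1$, with the following property. Suppose that $|F-b_0|\leq A$ and $L\geq C_1A$ for some $b_0\in\R$ and $A\geq1$. Then there is a unit vector $\xi$ with $|\nabla u_h-L\xi|\leq L/8$ in $\omega$, and
\begin{equation}\label{eq:whit}
 r_i\,|b(s)-b_0|\lesssim A+r_i^{-d/2}T_i+L^{-1}r_i^{-d}G_i
\end{equation}
for all $s\in I_i=[u_h(x_i)-2Lr_i,\ u_h(x_i)+2Lr_i]$.
\end{lemma}
\begin{proof}
Across each facet, $\nabla u_h$ changes by $|j_\gamma|\leq A$. This proves the first claim.

On the ball of radius $r_i$ about $x_i+8r_i\xi$, which lies in $\cO_i^*$, we have $u_h\geq u_h(x_i)+6Lr_i\geq s+4Lr_i$. So \eqref{eq:G} gives $b(s)\leq p+G(u_h)/(4Lr_i)$ there. Let $0\leq\chi\leq1$ be supported in this ball, with $\int\chi\gtrsim r_i^d$ and $|\nabla\chi|\lesssim r_i^{-1}$. By \eqref{eq:EL},
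\begin{align*}
 (b(s)-b_0)\int\chi&\leq(F-b_0)(\chi)-(\tau,\nabla\chi)+\frac{G_i}{4Lr_i}\\
 &\lesssim Ar_i^{d-1}+r_i^{d/2-1}T_i+\frac{G_i}{Lr_i}.
\end{align*}
The ball about $x_i-8r_i\xi$ gives the corresponding lower bound.
\end{proof}

\subsection{Reaction reconstruction \#1}
The first reconstruction approximately minimizes $\eta_z(g)$. Let $\cS_k$ be nested shape-regular refinements of $\cT_z$ whose mesh size tends to zero, and let $\delta_z>0$ be any tolerance. We increase $k$ until there are an admissible piecewise constant $g$ and a piecewise affine $v\in W_z$ on $\cS_k$ such that
\begin{equation}\label{eq:stop}
 \eta_z^2(g,\cS_k)\leq2N_z(v)+\delta_z .
\end{equation}
Finding the best $g$ and the best $v$ on $\cS_k$ are finite-dimensional convex problems. We denote the accepted value of $\eta_z(g,\cS_k)$ by $\eta_z^{(1)}$.

\begin{lemma}\label{le:dual}
We have $\inf_g\eta_z^2(g)=N_z<\infty$, where $g$ ranges over admissible reactions. Condition \eqref{eq:stop} can be satisfied for all large $k$.
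\end{lemma}
\begin{proof}
The constant $\bar g$ from Lemma~\ref{le:reg}, or $0$ if $z\in\partial\Omega$, is admissible and makes $\eta_z$ finite. For $m=\theta g\in L^2(\omega)$ let $\Psi_1(m)=\int\theta\Phi(u_h,g)$. Let $\Psi_2(m)=\frac{d+1}2\norm{R^g}_*^2$ if $g$ is admissible, and $\Psi_2(m)=\infty$ otherwise. Both functionals are proper, convex and lower semicontinuous. Their conjugates are (see \cite{Roc} for the first)
\[
 \Psi_1^*(v)=\int\theta\bigl(B(u_h+v)-B(u_h)\bigr),\qquad
 \Psi_2^*(-v)=\frac{\norm{\nabla v}^2}{2(d+1)}-F(\theta v),
\]
where $\Psi_2^*(-v)=\infty$ for $v\notin W_z$. Fenchel duality \cite{AtB} states that
\[
 \inf(\Psi_1+\Psi_2)=\sup_v\bigl(-\Psi_1^*(v)-\Psi_2^*(-v)\bigr)
\]
if $0$ is an interior point of $\dom\Psi_1-\dom\Psi_2$. This is the first claim. The condition holds for $z\in\partial\Omega$, where $\dom\Psi_2=L^2(\omega)$. It also holds if $\bar g$ is interior to $\dom B^*$, because $\dom\Psi_2$ is the hyperplane \eqref{eq:adm}.

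Otherwise $\bar g$ is an endpoint of $\dom B^*$, say the right one. Then $\Phi(t,\bar g)=0$ for all $t\geq t_0$. For bounded $w\in H^1(\omega)$ and all large constants $M$ we get $P(w+M)=R^{\bar g}(w)+\int\theta\Phi(u_h,\bar g)$. Hence $N_z\geq\eta_z^2(\bar g)$, and the first claim follows again.

Given an admissible $g$, let $g_k$ be its $\theta$-weighted mean on each simplex of $\cS_k$. Then $g_k$ is admissible. The maps $\theta g\mapsto\theta g_k$ are uniformly bounded in $L^2$, and $\theta g_k\to\theta g$ for continuous $g$, hence for all $g$. Jensen's inequality gives $\int\theta B^*(g_k)\leq\int\theta B^*(g)$. Thus $\limsup\eta_z(g_k)\leq\eta_z(g)$. Since $\eta_z(g_k,\cS_l)\to\eta_z(g_k)$ as $l\to\infty$, the best left-hand side of \eqref{eq:stop} tends to $N_z$.

Given $v$ with $N_z(v)>-\infty$, truncate $u_h+v$ to compact intervals that contain $0$ and exhaust $\dom B$. This does not increase $B(u_h+v)$, and the truncations converge in $H^1$. Each truncation is an $H^1$-limit of piecewise affine functions in $W_z$ with values in the same interval, on which $B$ is continuous. So the best discrete value $N_z(v)$ also tends to $N_z$.
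\end{proof}

We come to the central estimate of the paper.

\begin{lemma}\label{le:loc}
If $f$ is a piecewise polynomial of degree at most $q$ on $\omega_z$, then $N_z\lesssim D_z$.
\end{lemma}
\begin{proof}
By Lemma~\ref{le:reg} and scaling we may assume that the patch is normalized. It suffices to prove
\begin{equation}\label{eq:goal}
 P(v)\lesssim1\qquad\text{for all $v\in W_z$ with }\norm{\nabla v}\leq1,
\end{equation}
since concavity then gives $P(v)\lesssim\max\{1,\norm{\nabla v}\}$ for all $v$, and so $N\lesssim1$. By \eqref{eq:D} and \eqref{eq:P},
\begin{equation}\label{eq:easy}
 P(v)\lesssim1+\norm v_{H^1}.
\end{equation}
For $z\in\partial\Omega$, the Friedrichs inequality now proves \eqref{eq:goal}.

Let $z$ be interior and put $\lambda=b(u_h)$. Condition \eqref{eq:gal} reads $F(\theta)=(\lambda,\theta)$. We have $P(v)=P(v^+)+P(-v^-)$, and the problem is symmetric under $(u_h,f,B(t))\mapsto(-u_h,-f,B(-t))$. So we may assume $v\geq0$. Let $M$ be the mean of $v$ over $\omega$. Then $\norm{v-M}_{H^1}\lesssim1$, but $M$ may be large.

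\smallskip
\emph{Step 1: for any fixed $\Theta\geq2$, it suffices to treat the case}
\begin{equation}\label{eq:range}
 \Theta\leq M\leq L/\Theta .
\end{equation}
Let $b_+=b(\max_{\overline\omega}u_h)$ and $H=F-b_+$. Then $H(\theta)=(\lambda-b_+,\theta)\leq0$. Split $v=v_0+\tilde v$ with $v_0=\min\{v,2L\}$. Where $\tilde v>0$ we have $u_h+v_0\geq\max_{\overline\omega}u_h$. Hence, for every $v_1\in H^1(\omega)$ with $0\leq v_1\leq\tilde v$,
\[
 P(v)\leq P(v_0+v_1)+H\bigl(\theta(\tilde v-v_1)\bigr).
\]
We choose $v_1$ with $\norm{v_1}_{H^1}\lesssim1$ so that the last term is nonpositive. Let $\tilde M$ be the mean of $\tilde v$, and let $\Lambda$ be a constant. If $\tilde M\leq\Lambda$, take $v_1=\tilde v$. Otherwise take $v_1=(\frac12+\psi)\min\{\tilde v,\Lambda\}$ with $\psi$ from \eqref{eq:psi}. Then
\[
 \tilde v-v_1=(\tilde M-\Lambda/2)-\Lambda\psi+\bigl[\tilde v-\tilde M+(\tfrac12+\psi)(\Lambda-\tilde v)^+\bigr].
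\]
The bracket is bounded in $H^1$ independently of $\Lambda$, because $\norm{(\Lambda-\tilde v)^+}_{H^1}\leq\norm{\tilde v-\tilde M}_{H^1}$. Therefore $H(\theta(\tilde v-v_1))\leq(C-c_0\Lambda)|H|$, and we fix $\Lambda=C/c_0$.

The function $v'=v_0+v_1$ is nonnegative, has mean at most $2L+C$, and satisfies $\norm{\nabla v'}\lesssim1$. By concavity, $P(v)\leq P(v')\leq P(\alpha v')/\alpha$ for $0<\alpha\leq1$. For a small constant $\alpha$ depending on $\Theta$, the function $\alpha v'$ has gradient norm at most $1$ and mean at most $1+L/(2\Theta)$. If this mean is at most $\Theta$, then \eqref{eq:easy} applies. Otherwise it satisfies \eqref{eq:range}.

From now on we assume \eqref{eq:range}, with a constant $\Theta$ that is large enough for Steps 2 and 3. We may also assume $P(v)\geq0$.

\smallskip
\emph{Step 2: there is $b_0\in\R$ with $|F-b_0|\lesssim L/M$.}
Since $P(v)\geq0$, \eqref{eq:P} gives $\int\theta G(u_h+v)\lesssim M$. Define the cut-off
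\[
 \zeta=\min\{1,(4v/M-2)^+\}.
\]
It vanishes where $v\leq M/2$ and equals $1$ where $v\geq3M/4$, and $\norm{1-\zeta}_{H^1}\lesssim1/M$. Let $M/8\leq\delta\leq3M/8$. Apply \eqref{eq:G} with $s=u_h+\delta$, once with $t=u_h$ and once with $t=u_h+v$. Where $\zeta>0$ this gives
\[
 |b(u_h+\delta)-p|\leq\frac8M\bigl(G(u_h)+G(u_h+v)\bigr).
\]
Consequently,
\begin{equation}\label{eq:soft}
 \int\theta\zeta\,|b(u_h+\delta)-p|\lesssim1 .
\end{equation}
We use this for $\delta=3M/8$ and $\delta=M/8$ and apply Fubini's theorem:
\begin{equation}\label{eq:fub}
 \int_\R b'(t+M/4)\,\phi(t)\,\mathrm dt\lesssim1,\qquad\text{where }\phi(t)=\int_{\{|u_h-t|<M/8\}}\theta\zeta .
\end{equation}

We claim that $\phi(t)\gtrsim M/L$ if $t=u_h(x_0)$ with $x_0\in\cG$. There is a half-ball with centre $x_0$ and radius $\gtrsim1$ that lies in a single element $K$ and on which $\theta\geq c_*/2$. Let $\Sigma$ be its intersection with the slab
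\[
 |e\cdot(x-x_0)|<M/(8L),
\]
where $e$ is the direction of $\nabla u_h|_K$, or any unit vector if this gradient vanishes. Then $|u_h-t|<M/8$ on $\Sigma$. By reflection in $x_0$, the set $\Sigma$ has half the volume of the part of the slab in the full ball, so $|\Sigma|\gtrsim M/L$. The trace inequality on hyperplane sections of $K$ gives
\[
 \int_\Sigma(1-\zeta)\lesssim\frac ML\norm{1-\zeta}_{H^1}\lesssim\frac1L .
\]
The claim follows because $M\geq\Theta$ is large.

The set $u_h(\cG)$ is an interval. By \eqref{eq:fub} and the claim, there is a constant $b_0$ with
\[
 |b(u_h+M/4)-b_0|\lesssim L/M\quad\text{on }\cG .
\]
Let $H=F-b_0$ and take $\psi$ from \eqref{eq:psi}. By \eqref{eq:EL} and \eqref{eq:soft} with $\delta=M/4$,
\begin{align*}
 c_0|H|\leq H(\theta\psi)&=(p-b_0,\theta\psi\zeta)+(\tau,\nabla(\theta\psi\zeta))+H(\theta\psi(1-\zeta))\\
 &\lesssim1+L/M+|H|/M .
\end{align*}
The last term is absorbed for large $\Theta$, which proves Step 2. Thus Lemma~\ref{le:steep} applies with $A=CL/M$. Its hypothesis $L\geq C_1A$ holds because $M\geq\Theta$.

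\smallskip
\emph{Step 3: conclusion.}
By \eqref{eq:EL} we have $(\tau,\nabla\theta)=(\lambda-p,\theta)$. By \eqref{eq:G} and $v\geq0$ we have $G(u_h+v)\geq(\lambda-p)^+v$. Writing $v=M+(v-M)$ in the first term of \eqref{eq:P}, we obtain
\[
 P(v)\leq C+\int\theta(\lambda-p)^+y,\qquad y=(M-v)^+ .
\]
Note that $0\leq y\leq M$ and $\norm y_{H^1}\lesssim1$. Another use of \eqref{eq:G} gives
\[
 (\lambda-p)^+\leq b(u_h)-b(u_h-M\rho)+\frac{G(u_h)}{M\rho}.
\]
Since $\theta\lesssim\rho$, the last term contributes at most a constant. It remains to bound
\[
 S=\int\rho\,y\,\bigl(b(u_h)-b(u_h-M\rho)\bigr).
\]
On $\cO_i$ we have $\rho\leq21r_i$. If $\Theta\geq21$, both $u_h$ and $u_h-M\rho$ take values in $I_i$ there. Hence
\[
 S\lesssim\sum_ir_i\int_{I_i}b'(s)\Bigl(\int_{\Sigma_i(s)}y\Bigr)\mathrm ds,\qquad
 \Sigma_i(s)=\cO_i\cap\{s<u_h<s+21Mr_i\}.
\]
Since $\xi\cdot\nabla u_h\geq7L/8$, each line parallel to $\xi$ meets $\Sigma_i(s)$ in a segment of length at most $24Mr_i/L$. On this segment, $y$ is at most $M$. It is also at most a constant times the integral of $r_i^{-1}y+|\nabla y|$ over the chord of $\cO_i^*$ on the same line. With $Y_i=\norm y_{H^1(\cO_i^*)}$, integration over all lines gives
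\[
 \int_{\Sigma_i(s)}y\lesssim\frac ML\min\bigl\{r_i^{d/2}Y_i,\ Mr_i^d\bigr\}.
\]
The quantity $r_i\int_{I_i}b'$ is bounded by the right-hand side of \eqref{eq:whit}. We pair the first two terms of that bound with the first entry of the minimum, and the third term with the second entry. Using \eqref{eq:sum} and $\sum_iY_i^2\lesssim1$, we find
\[
 S\lesssim\frac ML\sum_i\Bigl(Ar_i^{d/2}Y_i+T_iY_i+\frac MLG_i\Bigr)\lesssim\frac ML\,A\lesssim1 .
\]
This proves \eqref{eq:goal}.
\end{proof}

\subsection{Reaction reconstruction \#2}
The second reconstruction is given by a formula. For interior $z$ let $f_z=(f,\theta_z)/\int\theta_z$. For $z\in\partial\Omega$ let $f_z$ be any element of $b(0)$, for instance $0$. In both cases the constant $f_z$ is a substitute for $f$. Define
\begin{equation}\label{eq:g2}
 g_z(x)=b_{\eps_z(x)}\bigl(u_h(x)+s_z+\eps_z(x)f_z\bigr),\qquad\eps_z(x)=h_z^2\theta_z(x).
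\end{equation}
Here $s_z=0$ for $z\in\partial\Omega$. For interior $z$, the number $s_z$ is a solution of the scalar equation \eqref{eq:adm}.

The function $\theta_zg_z$ is bounded because $|b_\eps(t)|\leq|t|/\eps$. The left-hand side of \eqref{eq:adm} is continuous and nondecreasing in $s_z$. By Lemma~\ref{le:reg}, $b_\eps(t_0+\eps\bar g)=\bar g$ for all $\eps>0$. So $g_z\geq\bar g$ for large $s_z$ and $g_z\leq\bar g$ for large $-s_z$, and a solution exists. With $\tilde f=f_z$ in the definition of $g^f$, we set
\[
 \eta_z^{(2)}=\eta_z(g_z^f,\cT_z).
\]

\begin{lemma}\label{le:expl}
Let $Q(g)=h_z^2\norm{\theta_z(g-f_z)}_{\omega_z}^2+2\int_{\omega_z}\theta_z\Phi(u_h,g)$. Then
\[
 \iota_z^2+Q(g_z)\lesssim D_z[f_z].
\]
\end{lemma}
\begin{proof}
We may assume $f=f_z$ on $\omega$. If $z\in\partial\Omega$, we may also assume $f_z=0$, after subtracting $f_zt$ from $B(t)$ and $f_z$ from $f$ and $g$.

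Formula \eqref{eq:g2} minimizes the integrand of $Q(g)-2s_z\int\theta g$ pointwise. So $g_z$ minimizes $Q$ among admissible reactions, and it is enough to find one admissible $g$ that satisfies the bound. We may do this for $(B_\eps,u^\eps)$. Indeed, the resulting functions $\theta g^\eps$ are bounded in $L^2$. By Lemma~\ref{le:reg}, \eqref{eq:liminf}, the inequality $B_\eps^*\geq B^*$, and the weak lower semicontinuity of $\theta g\mapsto\int\theta B^*(g)$, any weak limit is admissible and inherits the bound. So let the patch be normalized.

\smallskip
\emph{Step 1: $|j_\gamma|\lesssim1$.}
By symmetry assume $j_\gamma>0$. Let $x_0$ be the barycentre of $\gamma$. On a ball of radius $5r$ about $x_0$, with $r\gtrsim1$, the function $u_h$ is the maximum of two affine functions. Let $\ell e$, with $|e|=1$, be the longer of their gradients, so that $\ell\geq j_\gamma/2$. Put $s=u_h(x_0)+2r\ell$.

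On the ball of radius $r$ about $x_0+4re$ we have $u_h\geq s+r\ell$. Test \eqref{eq:EL} with a bump in this ball that avoids $\gamma$, and use \eqref{eq:G}. This gives $b(s)-f_z\lesssim1+1/\ell$. On the ball of radius $r$ about $x_0$ we have $u_h\leq s-r\ell$, and so $p\leq b(s)+G(u_h)/(r\ell)$. Testing \eqref{eq:EL} with a bump centred at $x_0$ now gives $j_\gamma\lesssim1+1/\ell$. Hence $j_\gamma\lesssim1$.

For interior $z$ we have $\bar g=(\lambda,\theta)/\int\theta=b(t_0)$, where $\lambda=b(u_h)$ and $t_0$ is a value of $u_h$ on $\overline\omega$. For $z\in\partial\Omega$ put $\bar g=t_0=0$. By Step 1, $|\bar g-f_z|\lesssim1$ and $|F-\bar g|\leq A$ for a constant $A\geq1$.

\smallskip
\emph{Step 2: the case $L\leq C_1A$.}
Take $g=\bar g$. The function $w=\theta(t_0-u_h)$ lies in $H^1_0(\omega)$, and $\norm w_{H^1}\lesssim1$. By convexity and $\Phi(t_0,\bar g)=0$ we have $\Phi(u_h+w,\bar g)\leq(1-\theta)\Phi(u_h,\bar g)$. Therefore
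\[
 \tfrac12\geq J(u_h)-J(u_h+w)\geq(F-\bar g)(w)-\tfrac12\norm{\nabla w}^2+\int\theta\Phi(u_h,\bar g),
\]
and $Q(\bar g)\lesssim1$.

\smallskip
\emph{Step 3: the case $L>C_1A$.}
We first show that there are functions $k_1,k_2\geq0$ with
\begin{equation}\label{eq:split}
 \theta|\lambda-\bar g|\leq k_1+k_2,\qquad\norm{k_1}\lesssim1,\qquad\int k_2\lesssim1/L .
\end{equation}
With $\rho$ in place of $\theta$, this follows from \eqref{eq:whit} and \eqref{eq:sum}. For interior $z$ we have $\theta\lesssim\rho$, and \eqref{eq:split} is proved.

For $z\in\partial\Omega$ it is enough to check that $\theta|\lambda|\lesssim1+\rho|\lambda|$. Let $x\in\omega$, say with $u_h(x)>0$. If $\theta$ vanishes at the point of $\partial\omega$ nearest to $x$, then $\theta(x)\lesssim\rho(x)$. Otherwise that point lies on $\partial\Omega$, and so $u_h(x)\leq L\rho(x)$. Now $u_h$ is positive at some vertex $z'$ of the patch, and $z'$ is interior to $\Omega$. The midpoint of the edge $zz'$ lies in a ball $\cO_i$ with $r_i\gtrsim1$, and the right endpoint of $I_i$ is at least $Lr_i$. By \eqref{eq:whit} and monotonicity, $0\leq b\lesssim1$ on $[0,Lr_i]$. Thus either $\rho(x)>r_i\gtrsim1$ or $|\lambda(x)|\lesssim1$, as required.

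Let $a$ be the truncation of $\lambda-\bar g$ to $[-k_1/\theta,k_1/\theta]$. Then $\int\theta|\lambda-\bar g-a|\lesssim1/L$. If $z$ is interior, then $\int\theta(\lambda-\bar g)=0$, and so $|\int\theta a|\lesssim1/L$. In this case we multiply the positive or the negative part of $a$ by a factor in $[0,1]$ to achieve $\int\theta a=0$. The reaction $g=\bar g+a$ is admissible and satisfies
\[
 \norm{\theta(g-f_z)}\lesssim1,\qquad\int\theta|\lambda-g|\lesssim1/L .
\]
At each point, $g$ lies between $b(t_0)$ and $b(u_h)$. So $g=b(t)$ for some $t$ between $t_0$ and $u_h$, and
\[
 \Phi(u_h,g)\leq(\lambda-g)(u_h-t)\leq2L|\lambda-g| .
\]
Hence $Q(g)\lesssim1$.
\end{proof}

\subsection{Main result}

\begin{theorem}\label{th:main}
Let $B:\R\to[0,\infty]$ be convex and lower semicontinuous with $B(0)=0$, let $f\in L^2(\Omega)$, and let $u_h$ be the piecewise linear finite element approximation of \eqref{eq:model}. Let each $\eta_z$ be either $\eta_z^{(1)}$ or $\eta_z^{(2)}$. Then
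\[
 2\bigl(J(u_h)-J(u)\bigr)=\cE^2\leq\sum_z\eta_z^2 .
\]
Moreover, for every vertex $z$,
\begin{align*}
 \bigl(\eta_z^{(1)}\bigr)^2&\leq C\bigl(\cE_{\omega_z}^2+\min\{h_z,\kappa^{-1}\}^2\norm{f-\Pi f}_{\omega_z}^2\bigr)+\delta_z,\\
 \bigl(\eta_z^{(2)}\bigr)^2&\leq C\bigl(\cE_{\omega_z}^2+\min\{h_z,\kappa^{-1}\}^2\norm{f-f_z}_{\omega_z}^2\bigr).
\end{align*}
If $f=\Pi f$, then
\begin{equation}\label{eq:equiv}
 \frac1{d+1}\sum_zD_z\leq\cE^2\leq C\sum_zD_z .
\end{equation}
The constant $C$ depends only on $d$, $q$, and the shape regularity of $\cT_h$. In particular, it is independent of $B$, $f$, and the mesh size.
\end{theorem}
\begin{proof}
The upper bound follows from Lemma~\ref{le:upper} and \eqref{eq:comp}. Since $q\geq1$, the function $\Pi f$ is a substitute for $f$. Lemmas~\ref{le:osc}, \ref{le:dual} and~\ref{le:loc} give
\[
 N_z\lesssim N_z[\Pi f]+\osc_z^2(\Pi f)\lesssim D_z[\Pi f]+\osc_z^2(\Pi f)\lesssim D_z+\osc_z^2(\Pi f).
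\]
By \eqref{eq:stop}, $(\eta_z^{(1)})^2\leq2N_z+\delta_z$. Lemmas~\ref{le:osc} and~\ref{le:expl} give $(\eta_z^{(2)})^2\lesssim D_z+\osc_z^2(f_z)$. Both local bounds now follow from $D_z\leq\cE_{\omega_z}^2$. Finally, \eqref{eq:equiv} follows from Lemmas~\ref{le:upper} and~\ref{le:loc} and the identity $\sum_z\cE^2_{\omega_z}=(d+1)\cE^2$.
\end{proof}

No oscillation of $b(u_h)$ appears in these bounds, and no extra term is attached to free boundaries. The left inequality in \eqref{eq:equiv} holds for every $f$, so any local energy-reducing corrections also give a guaranteed lower bound on the error. For $B(t)=\kappa^2t^2/2$ and $q=1$, the bound for $\eta_z^{(1)}$ has the same form as in \cite{AV14}, apart from the freely chosen $\delta_z$.

\section{An example showing the limits of localization}\label{se:ex}

The proof of Lemma~\ref{le:loc} uses that $B$ does not depend on $x$ and that a piecewise affine function with small jumps is nearly affine. Neither assumption can be dropped, whatever the estimator. Let $\Omega=(0,1)^2$ be divided into $n^2$ squares of side $h=1/n$, each cut along both diagonals. For piecewise quadratic $f$ we consider two classes of problems:
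\begin{itemize}
\item[(a)] the constraint $u\leq\ell$ with a constant $\ell>0$, approximated by quadratic elements;
\item[(b)] the constraint $u\leq\chi$ with a continuous piecewise affine $\chi\geq0$, approximated by linear elements.
\end{itemize}
Fix an integer $k$. We call an estimator $\eta^2=\sum_K\eta_K^2$ \emph{local} if each $\eta_K$ is determined by the mesh and by the restrictions of the obstacle, $f$, and $u_h$ to $k$ layers of elements around $K$.

\begin{theorem}\label{th:no}
In neither class is there a local estimator that satisfies $C^{-1}\cE\leq\eta\leq C\cE$ for all $n$ and all data with a fixed constant $C$.
\end{theorem}
\begin{proof}
In this proof constants may depend on $k$ and $C$. We start with (a). Let $Z(x)$ be the area of the intersection of the square $x+[-\frac12,\frac12]^2$ with the set $\{|y_1|+|y_2|\leq1\}$. This is twice the Zwart--Powell box spline \cite{BHR}. It is $C^1$, compactly supported, and piecewise quadratic on the four-direction mesh. Clearly $0\leq Z\leq1$, and $Z=1$ only at the origin. For the centre $y$ of a mesh square, put $Z_y(x)=Z((x-y)/h)$. Let $r_y$ be the quadratic polynomial on one triangle with vertex $y$, extended by zero, such that $(r_y,w)=w(y)$ for all quadratic $w$.

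For large $n$, choose a set $Y$ of centres in $[\frac14,\frac34]^2$ with $\#Y\gtrsim n^2$, so far apart that no $k$-layer neighbourhood meets the supports of two functions $Z_y$. For $X\subset Y$ put
\[
 u_h=\ell\sum_{y\in X}Z_y,\qquad r_X=\sum_{y\in X}r_y,\qquad f=-\Delta u_h+r_X .
\]
Whenever $u_h+v\leq\ell$, we have
\[
 J(u_h+v)-J(u_h)=\tfrac12\norm{\nabla v}^2-(r_X,v).
\]
If $v$ is a finite element function, then $(r_X,v)=\sum_{y\in X}v(y)\leq0$. So $u_h$ is the discrete solution. Its error satisfies $\cE_X\leq\norm{r_X}_{H^{-1}}$. Every $v\in C_c^\infty(\Omega\setminus X)$ satisfies the constraint for large $\ell$, and such functions are dense in $H^1_0(\Omega)$. Hence $\cE_X\to\norm{r_X}_{H^{-1}}$ as $\ell\to\infty$.

For a single point, $\cE_{\{y\}}^2\lesssim\norm{r_y}_{L^{4/3}}^2\lesssim n$. Testing $r_Y$ with a fixed function that equals $1$ near $[\frac14,\frac34]^2$ gives $\cE_Y\gtrsim\#Y$ for large $\ell$. Around each element, the data for $X=Y$ coincide with the data for some $X=\{y\}$. A local estimator with the stated bounds would therefore satisfy
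\[
 (\#Y)^2\lesssim\eta_Y^2\leq\sum_{y\in Y}\eta_{\{y\}}^2\lesssim n\,\#Y .
\]
This is false for large $n$. For (b), take $u_h=0$, $f=r_X$, and $\chi=\ell(1-\sum_{y\in X}\theta_y)$, and argue in the same way.
\end{proof}

In both cases the discrete solution is pinned at isolated points, which the exact solution does not feel, and the resulting error is global. For linear elements and a constant obstacle, such a contact forces jumps in the gradient, and local problems detect them.

\section{Conclusions}\label{se:con}

We have shown that the energy error of linear finite elements for \eqref{eq:model} admits guaranteed, fully computable and locally efficient bounds, with an efficiency constant that is the same for all monotone reaction laws. The underlying equivalence \eqref{eq:equiv} holds in every dimension. By Theorem~\ref{th:no}, it extends neither to quadratic elements nor to general $x$-dependent nonlinearities, so robust estimators in those settings must contain a nonlocal part.

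Reconstruction \#2 costs one scalar monotone equation and one small linear system per vertex. Reconstruction \#1 has the smaller oscillation term and always terminates, but we have no bound on the size of its submesh that is uniform in $B$. Both assume that the discrete problem is solved exactly and that the integrals are evaluated exactly. We have not computed the constant $C$ or tested the estimators numerically, and Neumann boundary conditions are not treated here.

\end{document}
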